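\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\U}{\mathbf{U}}
\newcommand{\WH}{W\!H}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{Reading the Witt ring invariant of a link off a braid word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collinet and Guillot which produces
link invariants in Witt rings from the Burau representation. The invariant is
defined by an explicit hermitian form attached to a braid word. Both Markov
moves act on this form by isometries, and no property of the Maslov index is
needed beyond its definition.
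\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a direct construction of the link invariant~$\Theta_K$
of Collinet and Guillot~\cite{CG}, and with it a simpler proof of their main
theorem. The invariant takes its values in the hermitian Witt ring~$\WH(K)$ of
a field with involution. When the involution is trivial, this is the usual
Witt ring~$W(K)$.

The subject begins with Gambaudo and Ghys~\cite{GG}. They proved that the
signature of the closure~$\hat\beta$ of a braid~$\beta$ is additive in~$\beta$
up to a Maslov index, computed from the Burau representation~$r_n$. Their
formula was later extended to coloured tangles, by topological
methods~\cite{CC, Merz}. Collinet and Guillot showed that the same formula
characterizes a link invariant over other fields. (Over~$\Q(t)$, Bourrigan
related it to the Blanchfield pairing; see~\cite{Bou} and~\cite[\S1]{Yan}.)
Here is their result, with~$\tau$ for the Maslov index and~$\Gamma_g$ for the
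graph of~$g$.

\begin{thm}[Collinet--Guillot]\label{thm-intro}
Let~$K$ be a field with involution, of characteristic not~$2$, and let the
Burau parameter~$t\in K$ satisfy~$t\bar t=1$ and~$t\ne1$. There is exactly one
invariant~$\Theta_K$ of oriented links, with values in~$\WH(K)$, which
vanishes on trivial links and satisfies
\[
\Theta_K(\widehat{\beta\gamma})-\Theta_K(\hat\beta)-\Theta_K(\hat\gamma)
=\tau(\Gamma_1,\Gamma_{r_n(\beta)},\Gamma_{r_n(\beta\gamma)})
\]
for all~$n\ge2$ and all braids~$\beta,\gamma$ on~$n$ strands.
\end{thm}

The hypotheses are the standing ones of~\cite{CG}. They cover~$\R$, $\Q$ and
the finite fields of odd characteristic, with~$t=-1$, as well as~$\Q(t)$
with~$\bar t=t^{-1}$. The statement about braid groups which lies behind
Theorem~\ref{thm-intro}, namely~\cite[Theorem~3.4]{CG}, is
Theorem~\ref{thm-main} below.

The original proof is indirect. It imports the cocycle identity and the other
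formal properties of~$\tau$ from the symplectic case. It trivializes the
cocycle on a free group, and shows by manipulating Maslov indices that the
trivialization descends to the braid group. Invariance under stabilization
then comes from an auxiliary Markov function, a dimension count, and a
vanishing criterion of Thomas.

We use none of this, and write the invariant down instead. To a
word~$w=(g_1,\dots,g_m)$ of unitary maps we attach a hermitian form on
\[
E(w)=\{(u_1,\dots,u_m) : u_j\in\operatorname{im}(g_j-1),\ u_1+\dots+u_m=0\}.
\]
Its Witt class~$F(w)$ obeys three rules.
\begin{itemize}
\item \emph{Rotation.} Permuting the letters cyclically does not change~$F$.
\item \emph{Contraction.} Replacing a subword~$w'$ by the product of its
  letters subtracts~$F(w')$.
\item \emph{Deletion.} In a braid word, a generator which occurs only once can
  be erased.
\end{itemize}
Rotation and deletion are visible on the definition, and they give the two
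Markov moves. Contraction is the computation of one orthogonal complement. It
gives the formula of Theorem~\ref{thm-intro}, because~$F$ is the Maslov index
on words of length two. Contraction and deletion together give the braid
relations.

The form on~$E(w)$ is made of classical material. Its diagonal blocks are
Wall's forms of the isometries~$g_j$~\cite{Wall}. For two letters it is
essentially the description of Meyer's cocycle~\cite{Meyer} given by
Turaev~\cite{Tur}; see also~\cite[\S2]{CC}. Similar expressions for longer
words compute cup products on punctured spheres~\cite{DW, Nos}. Our closest
model is Thomas's quadratic space of a sequence of lagrangians~\cite{Tho}:
rotation and contraction are the analogues of his cyclic symmetry and chain
condition, and the proof of Proposition~\ref{prop-maslov} adapts his
comparison with Kashiwara's form. Our contribution is to take this form as the
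definition of the invariant, and to reduce the theorem to the three rules.

Section~\ref{sec-background} treats words in an arbitrary unitary group. The
theorem is proved in Section~\ref{sec-burau}. In Section~\ref{sec-examples},
which the proof does not use, we write out the matrix of the form and compute
two examples.

\section{Background material}\label{sec-background}

\subsection{Braids and Markov functions}
The braid group~$B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$. Two words
in the letters~$\sigma_i^{\pm1}$ represent the same braid exactly when they
are connected by substitutions of subwords of the types
\begin{equation}\label{eq-relations}
\sigma_i^{\pm1}\sigma_i^{\mp1}\leftrightarrow\emptyset,\qquad
\sigma_i\sigma_j\leftrightarrow\sigma_j\sigma_i\ \ (|i-j|\ge2),\qquad
\sigma_i\sigma_{i+1}\sigma_i\leftrightarrow\sigma_{i+1}\sigma_i\sigma_{i+1}.
\end{equation}
A family~$(f_n)_{n\ge2}$ of maps, from the groups~$B_n$ to a fixed set, is a
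\emph{Markov function} if
\[
f_n(\beta\gamma)=f_n(\gamma\beta)\quad\text{and}\quad
f_{n+1}(\beta\sigma_n^{\pm1})=f_n(\beta)\qquad(\beta,\gamma\in B_n).
\]
By the theorems of Alexander and Markov~\cite[\S2.3 and \S2.5]{KT}, the
rule~$f_n(\beta)=\Theta(\hat\beta)$ is a bijection between Markov functions
and isotopy invariants~$\Theta$ of oriented links.

\subsection{Witt classes and the Maslov index}
Throughout, $K$ is a field of characteristic not~$2$ with an
involution~$x\mapsto\bar x$, possibly trivial. Vector spaces have finite
dimension, and forms are antilinear in the first variable and linear in the
second.

A hermitian space~$E$, degenerate or not, has a class~$[E]\in\WH(K)$, namely
that of its quotient by the radical. This class is additive for orthogonal
sums and changes sign with the form. It is zero if~$E$ is non-degenerate and
has a totally isotropic subspace of half its dimension~\cite{MH}. If there is
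a linear surjection~$E\to E'$ preserving the forms, then its kernel lies in
the radical, so~$[E]=[E']$. We need one more standard fact.

\begin{lem}\label{lem-witt}
For any subspace~$A$ of a hermitian space~$E$, one has~$[E]=[A]+[A^\perp]$.
\end{lem}

\begin{proof}
Passing to the quotient by the radical of~$E$ changes none of the three
classes, so assume that~$E$ is non-degenerate. Then~$I=A\cap A^\perp$ is the
radical of both~$A$ and~$A^\perp$. The space~$(-E)\oplus A/I\oplus A^\perp/I$
is non-degenerate, of dimension~$2(\dim E-\dim I)$. The vectors~$(a+b,a,b)$
with~$a\in A$ and~$b\in A^\perp$ form a totally isotropic subspace of it, of
dimension~$\dim E-\dim I$.
\end{proof}

Now let~$V$ carry a non-degenerate anti-hermitian form~$h$, so
that~$h(y,x)=-\overline{h(x,y)}$, and let~$\U(V)$ be its unitary group.
Give~$V\oplus V$ the form~$\tilde h=(-h)\oplus h$. The
graph~$\Gamma_g=\{(x,gx)\}$ of any~$g\in\U(V)$ is a lagrangian, that is, it
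equals its own orthogonal. As in~\cite{CG}, the \emph{Maslov
index}~$\tau(\ell_1,\ell_2,\ell_3)$ of three lagrangians is the Witt class of
the hermitian form
\begin{equation}\label{eq-kashiwara}
H(y,y')=\tilde h(y_1,y'_2-y'_3)+\tilde h(y_2,y'_3-y'_1)+\tilde h(y_3,y'_1-y'_2)
\end{equation}
on~$\ell_1\oplus\ell_2\oplus\ell_3$.

\subsection{The hermitian space of a word}
For~$g\in\U(V)$, put~$M(g)=\operatorname{im}(g-1)$ and~$\Fix(g)=\ker(g-1)$.
The identity $h(x,(g-1)y)=h((g^{-1}-1)x,y)$ shows that~$M(g)^\perp=\Fix(g)$.

A \emph{word} is a finite sequence~$w=(g_1,\dots,g_m)$ in~$\U(V)$. We
write~$\pi(w)=g_1\cdots g_m$ for its product, and denote concatenation by
juxtaposition. Let
\[
E(w)=\{u\in M(g_1)\times\dots\times M(g_m) : u_1+\dots+u_m=0\}.
\]
A \emph{lift} of~$u$ is a sequence~$x_1,\dots,x_m$ in~$V$
with~$(g_j-1)x_j=u_j$. For~$u,v\in E(w)$, choose a lift of~$u$ and put
\begin{equation}\label{eq-q}
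q(u,v)=\sum_j h(x_j,v_j)-\sum_{i>j}h(u_i,v_j).
\end{equation}
The choice does not matter, since~$\Fix(g_j)$ is orthogonal to~$M(g_j)$. The
form~$q$ is hermitian. Indeed, if~$y$ is a lift of~$v$, then
$h(x_j+u_j,y_j+v_j)=h(x_j,y_j)$ by unitarity, whence
\[
q(u,v)-\overline{q(v,u)}
=\sum_j\bigl(h(x_j,v_j)+h(u_j,y_j)\bigr)-\sum_{i\ne j}h(u_i,v_j)
=-\sum_{i,j}h(u_i,v_j)=0.
\]
We define
\[
F(w)=[E(w),\,2q]\in\WH(K).
\]
The factor~$2$ is only there to match the normalization~\eqref{eq-kashiwara}.
The empty word has~$F=0$. A letter equal to~$1$ can be erased, as~$M(1)=0$.
Conjugating every letter by the same~$g\in\U(V)$ does not change~$F$,
since~$(u_j)\mapsto(gu_j)$ is an isometry.

\begin{lem}[Rotation]\label{lem-rotation}
For any words~$a$ and~$b$, one has~$F(ab)=F(ba)$.
\end{lem}

\begin{proof}
Identify~$E(ab)$ with~$E(ba)$ by moving the entries along with the letters.
Let~$u_a$ and~$u_b$ be the sums of the entries of~$u$ in the two blocks, and
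likewise for~$v$. The terms of~\eqref{eq-q} which involve both blocks add up
to~$-h(u_b,v_a)$ for~$ab$, and to~$-h(u_a,v_b)$ for~$ba$. These are equal,
because~$u_b=-u_a$ and~$v_b=-v_a$. The other terms are the same on both sides.
\end{proof}

\begin{prop}[Contraction]\label{prop-contraction}
For any words~$a$, $w$ and~$b$, one has
\[
F(a\,w\,b)=F(w)+F(a\,\pi(w)\,b),
\]
where~$\pi(w)$ counts as a single letter.
\end{prop}

\begin{proof}
We may assume that~$w$ is not empty. Write~$awb=(g_1,\dots,g_m)$,
with~$w=(g_r,\dots,g_s)$. Formula~\eqref{eq-q} reads
\[
q(u,v)=\sum_j h(p_j,v_j),\qquad\text{where}\quad p_j=x_j-\sum_{i>j}u_i .
\]
The vectors of~$E(awb)$ supported in positions~$r,\dots,s$ form a
subspace~$A$ isometric to~$E(w)$. By Lemma~\ref{lem-witt}, it is enough to
find a surjection~$A^\perp\to E(a\,\pi(w)\,b)$ preserving the forms.

A vector~$u$ lies in~$A^\perp$ when the linear
form~$\sum_{j=r}^s h(p_j,v_j)$ on~$M(g_r)\times\dots\times M(g_s)$ vanishes on
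the kernel of~$v\mapsto v_r+\dots+v_s$. As~$h$ is non-degenerate, this means
that the linear form is~$h(p,v_r+\dots+v_s)$ for some~$p\in V$, or
equivalently that~$p_j-p\in\Fix(g_j)$ for~$r\le j\le s$. Now~$x_j$, and with
it~$p_j$, may be altered by any element of~$\Fix(g_j)$. Hence~$A^\perp$
consists of the vectors having a lift for which~$p_r=\dots=p_s$.

Since~$p_j-p_{j+1}=x_j-g_{j+1}x_{j+1}$, this condition says that
$x_j=g_{j+1}\cdots g_s\,x_s$ for~$r\le j<s$. The entries of~$u$ in the block
then telescope:
\[
u_r+\dots+u_s=(\pi(w)-1)x_s .
\]
So replacing the block by its sum maps~$A^\perp$ to~$E(a\,\pi(w)\,b)$. The map
is onto, because the condition leaves~$x_s$ free. If we use~$x_s$ to lift the
new entry, then the vector~$p_j$ attached to that entry is the common value
of~$p_r,\dots,p_s$, and the other~$p_j$ are unchanged. Thus~$q$ is preserved.
\end{proof}

\subsection{Words of length two}
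On~$E(g,k)$ we have~$v_2=-v_1$ and~$x_2+u_2=kx_2$, so that~\eqref{eq-q}
becomes
\begin{equation}\label{eq-two}
q(u,v)=h(x_1-kx_2,\,v_1).
\end{equation}
When~$k=g^{-1}$ we can take~$x_2=gx_1$, and then~$q=0$. Therefore
\begin{equation}\label{eq-inverse}
F(g,g^{-1})=0 .
\end{equation}

\begin{prop}\label{prop-maslov}
For~$g,k\in\U(V)$, one has~$F(g,k)=\tau(\Gamma_1,\Gamma_g,\Gamma_{gk})$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem-witt} to the form~\eqref{eq-kashiwara}
on~$\Gamma_1\oplus\Gamma_g\oplus\Gamma_{gk}$, taking for~$A$ the middle
summand. This subspace is totally isotropic, so the Maslov index
is~$[A^\perp]$. Moreover~$A^\perp$ is defined by~$y_3-y_1\in\Gamma_g$.
On~$A^\perp$ the terms of~$H$ containing~$y_2$ or~$y'_2$ add up to zero, and
since the three graphs are isotropic,
\[
H(y,y')=\tilde h(y_3-y_1,y'_1)+\tilde h(y_3-y_1,y'_3)
=2\tilde h(y_3-y_1,y'_1).
\]
Write~$y_1=(gx_1,gx_1)$ and~$y_3=(x_2,gkx_2)$, and put~$z=kx_2-x_1$.
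Then~$y_3-y_1=(x_2-gx_1,gz)$. This lies in~$\Gamma_g$ exactly
when~$x_2-gx_1=z$, that is, when~$(g-1)x_1+(k-1)x_2=0$. So
\[
y\longmapsto u=\bigl((g-1)x_1,\,(k-1)x_2\bigr)
\]
maps~$A^\perp$ onto~$E(g,k)$. Finally, by~\eqref{eq-two},
\[
\tilde h(y_3-y_1,y'_1)=h(gz,gx'_1)-h(z,gx'_1)=-h(z,u'_1)=q(u,u').\qedhere
\]
\end{proof}

\section{Application to the Burau representation}\label{sec-burau}

\subsection{Definitions}
Fix~$t\in K$ with~$t\bar t=1$ and~$t\ne1$. (In~\cite{CG} this element is
called~$\alpha(t)$.) Let~$V_n=K^n$, with basis~$e_1,\dots,e_n$, and
regard~$V_n$ as a subspace of~$V_{n+1}$. The Burau representation
sends~$\sigma_i$ to the map~$\Sigma_i$ given by
\[
\Sigma_i x=x+(x_{i+1}-tx_i)\,\delta_i,\qquad\delta_i=e_i-e_{i+1}.
\]
Its matrix is the identity except for the block
$\left(\begin{smallmatrix}1-t&1\\ t&0\end{smallmatrix}\right)$ in
positions~$i,i+1$. Let~$H_n$ be the~$n\times n$ matrix with entries~$0$ on the
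diagonal, $1-t$ below it and~$\bar t-1$ above it. It is classical that
the~$\Sigma_i$ satisfy the braid relations and preserve the anti-hermitian
form~$h_n(x,y)={}^T\bar x\,H_n\,y$; see~\cite[\S3.1]{KT}.

Suppose that~$H_nx=0$. Subtracting consecutive rows gives~$x_{i+1}=tx_i$, and
the last row then gives~$(1-t^{n-1})x_1=0$. Hence at least one of~$h_n$
and~$h_{n+1}$ is non-degenerate. Following~\cite[Remark~2.3]{CG}, we
pick~$N\ge n$ with~$h_N$ non-degenerate, and let~$r_n\colon B_n\to\U(V_N)$ be
the restriction to~$B_n$ of the Burau representation of~$B_N$. Any such~$N$
will do.

A word~$w$ in~$\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}$ gives a word
in~$\U(V_N)$, so~$E(w)$ and~$F(w)$ are defined. \emph{They do not depend on~$n$
or~$N$}: the vectors~$u_j$ lie in~$V_n$, their lifts can be taken in~$V_n$,
and~$h_N$ restricts to~$h_n$.

\begin{lem}[Deletion]\label{lem-deletion}
If a braid word~$w$ has exactly one letter of the form~$\sigma_i^{\pm1}$, then
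erasing this letter does not change~$F(w)$.
\end{lem}

\begin{proof}
We have~$M(\Sigma_l^{\pm1})=K\delta_l$ for all~$l$, and the
vectors~$\delta_l$ are linearly independent. So the relation~$\sum u_j=0$
forces the entry of~$u$ at the letter in question to be zero. Lift it by zero.
It then contributes nothing to~\eqref{eq-q}, and forgetting it is an isometry
onto the space of the shorter word.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm-main}
For every~$n\ge2$, exactly one map~$f_n\colon B_n\to\WH(K)$ vanishes on the
generators~$\sigma_i$ and satisfies
\begin{equation}\label{eq-additive}
f_n(\beta\gamma)=f_n(\beta)+f_n(\gamma)
+\tau(\Gamma_1,\Gamma_{r_n(\beta)},\Gamma_{r_n(\beta\gamma)})
\qquad(\beta,\gamma\in B_n).
\end{equation}
It is given by~$f_n(\beta)=F(w)$, for any word~$w$ representing~$\beta$. The
family~$(f_n)_{n\ge2}$ is a Markov function.
\end{thm}

\begin{proof}
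Two solutions of~\eqref{eq-additive} differ by a homomorphism, so they are
equal if both vanish on the generators. This proves uniqueness.

Let us show that~$F(w)$ depends only on the braid represented by~$w$. By
contraction, $F$ is unchanged when a subword is replaced by another with the
same product and the same value of~$F$. So it suffices to compare the two
sides of each relation in~\eqref{eq-relations}. For the first relation, both
sides give~$0$ by~\eqref{eq-inverse}. For the second, both give~$0$ by
deletion. For the third, deletion gives
\[
F(\sigma_i\sigma_{i+1}\sigma_i)=F(\sigma_i\sigma_i),\qquad
F(\sigma_{i+1}\sigma_i\sigma_{i+1})=F(\sigma_{i+1}\sigma_{i+1}),
\]
and these agree because~$\Sigma_i\Sigma_{i+1}$ conjugates~$\Sigma_i$
to~$\Sigma_{i+1}$.

Thus~$f_n(\beta)=F(w)$ is well defined, and~$f_n(\sigma_i)=0$ by deletion. Let
the words~$a$ and~$b$ represent~$\beta$ and~$\gamma$. Contracting~$a$ and
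then~$b$, we find
\[
F(ab)=F(a)+F(b)+F\bigl(r_n(\beta),r_n(\gamma)\bigr),
\]
which is~\eqref{eq-additive} by Proposition~\ref{prop-maslov}.

Finally, $f_n(\beta\gamma)=f_n(\gamma\beta)$ by rotation,
and~$f_{n+1}(\beta\sigma_n^{\pm1})=f_n(\beta)$ by deletion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-intro}]
Let~$\Theta_K$ be the link invariant defined by the Markov function~$(f_n)$.
It satisfies the required formula. It vanishes on trivial links, since each is
the closure of~$\sigma_1\in B_2$ or of an empty word. Conversely, let~$\Theta$
be any invariant with these properties. The closure of~$\sigma_i$ is a trivial
link, so~$\beta\mapsto\Theta(\hat\beta)$ equals~$f_n$ by uniqueness.
Hence~$\Theta=\Theta_K$.
\end{proof}

The uniqueness argument is valid with values in any abelian group. So the
theorem also holds when~$\WH(K)$ is embedded in a larger group, as is done
in~\cite[Theorem~1.1]{CG} with~$\WH(\Q(t))\subset W(\Q(t))$.

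\section{Examples \& Computations}\label{sec-examples}

\subsection{The matrix of a braid word}
Let~$w=\sigma_{i_1}^{\varepsilon_1}\cdots\sigma_{i_m}^{\varepsilon_m}$, and
write~$u_j=\xi_j\delta_{i_j}$. Then~$E(w)$ is the space of all~$\xi\in K^m$
such that, for each~$i$, the coordinates~$\xi_j$ with~$i_j=i$ add up to zero.
The vector~$\delta_i$ lifts to~$e_{i+1}$ for the letter~$\sigma_i$, and
to~$-e_i$ for the letter~$\sigma_i^{-1}$. Also
\[
h_n(x,\delta_i)=(1-t)\,\overline{(x_{i+1}-tx_i)} .
\]
Substituting in~\eqref{eq-q}, we
obtain~$q(\xi,\eta)=(1-t)\,{}^T\bar\xi\,L\,\eta$, where~$L$ is the lower
triangular matrix with entries
\[
L_{jj}=\begin{cases}1&\text{if }\varepsilon_j=1,\\
\bar t&\text{if }\varepsilon_j=-1,\end{cases}
\qquad\text{and for } j>l,\quad
L_{jl}=\begin{cases}1+\bar t&\text{if }i_j=i_l,\\
-1&\text{if }i_j=i_l+1,\\
-\bar t&\text{if }i_j=i_l-1,\\
0&\text{otherwise.}\end{cases}
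\]
Thus~$\Theta_K$ is the class of a single explicit matrix, and computing it
requires neither Burau matrices nor Maslov indices. The space~$E(w)$ is the
cycle space of the graph with one vertex for each strand and one edge for each
letter. This is the same space on which Collins~\cite{Col} and
Palmer~\cite{Pal} compute the Seifert form of a closed braid.

\subsection{Two knots}
Put~$\nu=(1-t)(1-\bar t)$, which is a non-zero norm. We
write~$\langle c_1,c_2\rangle$ for the class of a diagonal form.

The trefoil is the closure of~$\sigma_1^3$. In the basis~$(1,-1,0)$,
$(0,1,-1)$ of~$E(w)$, the matrix of~$q$ is
\[
\begin{pmatrix}\nu&t-1\\ \bar t-1&\nu\end{pmatrix},
\]
which diagonalizes with entries~$\nu$ and~$\nu-1$.
Hence~$\Theta_K=\langle2,\,2(1-t-\bar t)\rangle$. For~$K=\Q(t)$ this is the
value found in~\cite[\S4.2]{CG} as a sum of two Maslov indices.

The figure-eight knot is the closure
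of~$\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}$. In the basis~$(1,0,-1,0)$,
$(0,1,0,-1)$, the matrix is
\[
\begin{pmatrix}\nu&\bar t-1\\ t-1&-\nu\end{pmatrix},
\]
so that~$\Theta_K=\langle2,\,2(t-3+\bar t)\rangle$. For~$K=\Q$ and~$t=-1$ we
get~$\langle2,-10\rangle$. This class has signature zero, but it is non-zero
in~$W(\Q)$ because~$5$ is not a square.

\end{document}
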